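\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rk}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
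\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Tilting generators via vector bundles that separate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda and Uehara used an ample line bundle to construct a tilting generator for a projective morphism with two-dimensional fibers. We show that a vector bundle can take its place, and that the resulting condition is necessary and sufficient for a globally generated tilting generator with a trivial summand. This follows from a sharp criterion for the existence of a tilting generator in any fiber dimension.
\end{abstract}

\section{Introduction}

A non-zero vector bundle on a connected scheme $X$ is \emph{partial tilting} if it has no higher self-extensions. It is a \emph{tilting generator} if it also generates the derived category, and then $X$ is derived equivalent to its endomorphism algebra. The classical examples are Beilinson's bundle on $\bP^n$ \cite{Be} and the tautological bundle of the McKay correspondence \cite{BKR}.

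Let $f\colon X\to Y=\Spec R$ be a projective morphism of Noetherian schemes. Van den Bergh \cite{VdB} found a tilting generator when $\mathbb{R}f_*\cO_X=\cO_Y$ and the fibers have dimension at most one. Toda and Uehara went one dimension further.

\begin{thm}[{\cite[Theorem 6.1]{TU}}]\label{TU}
Let $R$ be of finite type over a field, or complete local. Suppose that the fibers of $f$ have dimension at most two and $\mathbb{R}f_*\cO_X=\cO_Y$. If $H^2(X,\cL^{-1})=0$ for some ample, globally generated line bundle $\cL$, then $X$ has a tilting generator.
\end{thm}

The hypothesis says that the curves cut out by $|\cL|$ have genus zero. It already fails for del Pezzo surfaces of degree five and six, and for most degenerations of $\bP^2$. Their construction has since been applied to particular flops \cite{Ha}, and the case of one-dimensional fibers has been studied in depth by Tomonaga \cite{To}. For smooth projective varieties, Hille and Perling treated rational surfaces \cite{HP}, and Bakhtary treated blow-ups \cite{Ba}.

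Our first result replaces $\cL$ by a vector bundle and obtains a converse. From now on $R$ is any Noetherian ring.

\begin{thm}\label{A}
Suppose that the fibers of $f$ have dimension at most two and $H^1(X,\cO_X)=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a globally generated vector bundle $\cV$ with ample determinant such that $\Ext^1_X(\cV,\cV)=0$ and $H^2(X,\cV^\vee)=0$.
\item[(ii)] There is a morphism $\phi\colon X\to \mathrm{Gr}$ to a Grassmannian over $R$ such that $H^2(X,\phi^*\Omega_{\mathrm{Gr}/R})=0$, and $\dim\phi(S)=2$ for every irreducible surface $S$ in a fiber of $f$.
\item[(iii)] $X$ has a globally generated tilting generator with $\cO_X$ as a direct summand.
\end{enumerate}
\end{thm}

Theorem \ref{TU} is the rank one case of (i)$\Rightarrow$(iii). One may hope that these conditions hold whenever $X$ has a tilting generator at all. This is false: we show that every weighted projective plane has a tilting generator, while (iii) fails for $\bP(2,3,5)$. The next criterion detects all tilting generators, in every dimension. For a bundle $\cT$ and a point $x$, regard $M_x=\Hom_X(\cT,k(x))$ as a right module over $A=\End_X(\cT)$.

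\begin{thm}\label{B}
Suppose that the fibers of $f$ have dimension at most $n$. Then $X$ has a tilting generator if and only if it has a partial tilting bundle $\cT$ such that
\[
\Ext^i_A(M_x,M_y)=0\quad\text{for all $i\le n-2$ and all closed points $x\ne y$.}
\]
Every such $\cT$ is a direct summand of a tilting generator. For each $n\ge2$, the criterion becomes false if $n-2$ is replaced by $n-3$.
\end{thm}

The vanishing can be deduced from positivity, which gives the following.

\begin{thm}\label{C}
Suppose that the fibers of $f$ have dimension at most $n$, and let $\cV_1,\dots,\cV_{n-1}$ be globally generated vector bundles with ample determinants. Assume that $\bigotimes_{l=1}^{n-1}(\cO_X\oplus\cV_l^\vee)$ is partial tilting, or only that it has the same right orthogonal as a partial tilting bundle. Then $X$ has a tilting generator.
\end{thm}

Theorem \ref{B} is in the spirit of the tests on pairs of points in \cite{BO,BKR}, but needs no smoothness or flatness. The closest completion criterion that we know is \cite[Theorem 3.1]{Ba}. It concerns admissible subcategories on smooth projective varieties, and its input includes a silting object of the complementary subcategory. Here no such object has to be supplied. Our last step, which produces the missing summand, is the cone construction of \cite[\S4.4]{TU}. Our criteria do require a vector bundle as input, and we do not obtain an intrinsic classification of the fibers that admit one.

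Sections \ref{s:fibers} and \ref{s:partial} contain preparations. In \S\ref{s:main} we prove a completion theorem that is slightly finer than Theorem \ref{B}. We deduce Theorems \ref{B} and \ref{C} in \S\ref{s:closed} and Theorem \ref{A} in \S\ref{s:two}, with examples. Weighted projective planes are treated in \S\ref{s:wpp}. The appendix records a consequence for non-commutative crepant resolutions.

\paragraph{Notation and Conventions.}
We assume that $X$ is connected, since its components can be treated separately. Fix an embedding $\iota\colon X\to\bP^N_R$ and a bound $n\ge1$ for the fiber dimension. For a point $x\in X$, not necessarily closed, $d(x)$ is the dimension of the closure of $x$ in its fiber. The residue field $k(x)$ is also viewed as a quasi-coherent sheaf on $X$.

We write $D^-(X)$ for the bounded above derived category of quasi-coherent sheaves, and $D^-_c(X)$ for the subcategory with coherent cohomology. In any derived category, $D^{\le p}$ consists of the complexes with no cohomology above degree $p$. Canonical and stupid truncations are denoted by $\tau$ and $\sigma$. The derived fiber of $K$ at $x$ is $K|_x=\RG(K\Lo k(x))$.

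\section{Results on fibers of complexes}\label{s:fibers}

Let $K\in D^-_c(X)$. By Nakayama's lemma, $K|_x\in D^{\le p}$ if and only if $K\in D^{\le p}$ near $x$. We use this freely. The next lemma concerns a support condition familiar from perverse coherent sheaves \cite{AB}.

\begin{lem}\label{support}
For $K\in D^-_c(X)$, the following are equivalent.
\begin{enumerate}
\item[(1)] $K|_x\in D^{\le -d(x)}$ for all $x\in X$.
\item[(2)] $\RG(F\Lo K)\in D^{\le0}$ for all $F\in\Coh X$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1), the sheaf $\cH^{-j}(F\Lo K)$ vanishes at each $x$ with $d(x)>j$. Its support therefore has fibers of dimension at most $j$, so it has no cohomology above degree $j$. This gives (2).

Assume (2). Let $W$ be the reduced closure of $x$ in $X$, and let $W'$ be its localization at $f(x)$. Then $W'$ is a projective variety of dimension $d(x)$ over $k(f(x))$. Let $K'$ be the derived pull-back of $K$ to $W'$, and let $K''$ be its Grothendieck dual, which is bounded below. Taking $F=\cO_W(-m)$ and dualizing, we get $\RG(K''(m))\in D^{\ge0}$ for all $m$. The lowest cohomology sheaf of $K''(m)$ has sections for large $m$, so $K''\in D^{\ge0}$. The generic stalk of $K''$ is $(K|_x)^\vee[d(x)]$, and (1) follows.
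\end{proof}

\section{Partial tilting bundles}\label{s:partial}

We begin with any non-zero vector bundle $\cE$ and a homomorphism $\Lambda\to\End_X(\cE)$ from a finite $R$-algebra. The functor
\[
\Phi=\RHom_X(\cE,-)\colon D^-(X)\to D^-(\operatorname{Mod}\Lambda)
\]
has the left adjoint $\Psi=-\Lo_\Lambda\cE$. Let $\cE^\perp$ be the kernel of $\Phi$. Put $G=\Psi\Phi$, and complete the counit to a triangle
\[
GF\to F\to\Pi F.
\]
Define $G'$ and $\Pi'$ in the same way from $\cE^\vee$ and the opposite algebra. All four operations preserve $D_c^-(X)$. By adjunction,
\begin{equation}\label{adj}
\Hom(\Pi F,C)\cong\Hom(F,C)\quad\text{for }C\in\cE^\perp.
\end{equation}
Using free resolutions over $\Lambda$, we have for $F,B\in D^-(X)$
\begin{equation}\label{proj}
\RG(GF\Lo B)\cong\RG(\cE^\vee\otimes F)\Lo_\Lambda\RG(\cE\otimes B)\cong\RG(F\Lo G'B).
\end{equation}
Put $M_x=\Phi(k(x))=\cE^\vee|_x$. For any two points, \eqref{proj} gives
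\begin{equation}\label{fib}
(Gk(x))|_y\cong M_x\Lo_\Lambda\cE|_y\cong(G'k(y))|_x.
\end{equation}
Since $M_y$ is the $k(y)$-dual of $\cE|_y$, we also have
\begin{equation}\label{ext}
\Ext^i_\Lambda(M_x,M_y)\cong\Hom_{k(y)}\bigl(H^{-i}(M_x\Lo_\Lambda\cE|_y),k(y)\bigr).
\end{equation}

\begin{lem}\label{trunc}
Suppose that $\Ext^i_\Lambda(M_x,M_y)=0$ for all points $x$, all closed points $y$ and all $i\le d(x)-2$. Then $\cE^\perp$ is closed under canonical truncations.
\end{lem}

\begin{proof}
Let $y$ be closed. By \eqref{fib} and \eqref{ext}, the complex $G'k(y)[1]$ satisfies Lemma \ref{support}(1). So \eqref{proj} gives $(GF)|_y\in D^{\le1}$ for every coherent sheaf $F$, and hence $GF\in D^{\le1}$. This extends to quasi-coherent sheaves by filtered colimits. It then extends to all $F\in D^{\le0}$ by truncation, because $G(D^{\le0})\subset D^{\le n}$. Thus $\Pi F\in D^{\le0}$ whenever $F\in D^{\le0}$.

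Now let $K\in\cE^\perp$ and $F=\tau_{\le0}K$. The map $F\to K$ factors through $\Pi F$ by \eqref{adj}, and $\Pi F\to K$ factors through $F$ because $\Pi F\in D^{\le0}$. The composite $F\to\Pi F\to F$ is the identity, since $\Hom(F,F)\to\Hom(F,K)$ is bijective. Therefore the counit $GF\to F$ is zero. Its adjoint is the identity of $\Phi F$, so $\Phi F=0$.
\end{proof}

For the rest of this section, $\cE=\cT$ is partial tilting and $\Lambda=A=\End_X(\cT)$. Then $\Phi\Psi\cong\mathrm{id}$, so $\Pi$ takes values in $\cT^\perp$ and is left adjoint to its inclusion. The bundle $\cT$ is a tilting generator when $\cT^\perp=0$. It is enough to test this on $D_c^-(X)$, as in \cite{TU}, because then $\Pi\cO_X(m)=0$ for all $m$. Since $G\Pi=0$ and $G'\Pi'=0$, formula \eqref{proj} yields
\begin{equation}\label{dual}
\RG(\Pi F\Lo B)\cong\RG(\Pi F\Lo\Pi'B)\cong\RG(F\Lo\Pi'B).
\end{equation}

The complexes $\Pi k(x)$ fit into a coherent family. Let $q\colon\bP^N_X\to X$ and $\rho\colon\bP^N_{k(x)}\to\bP^N_R$ be the projections. Note that $\rho$ is affine.

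\begin{lem}\label{kernel}
There is a complex $\cK$ of $X$-flat coherent sheaves on $\bP^N_X$, in degrees $\le0$, whose restriction $\cK_x$ to $\bP^N_{k(x)}$ satisfies $\rho_*\cK_x\cong\iota_*\Pi k(x)$ for every $x$. Moreover, $\Pi k(x)\in D^{\le p}$ if and only if $\cK\in D^{\le p}$ over a neighborhood of $x$.
\end{lem}

\begin{proof}
Choose a resolution $\mathcal F_\bullet$ of the left $A\otimes_R\cO_{\bP^N_R}$-module $\iota_*\cT$ by finite sums of modules $A\otimes_R\cO(-a)$. These are flat over $A$. On $X\times_R\bP^N_R$, the complex $\cT^\vee\boxtimes_A\mathcal F_\bullet$ consists of sums of bundles $\cT^\vee\boxtimes\cO(-a)$. Evaluation maps it to the structure sheaf of the graph of $\iota$. Let $\cK$ be the cone. Then $\rho_*\cK_x$ is the cone of $M_x\otimes_A\mathcal F_\bullet\to\iota_*k(x)$, which is $\iota_*\Pi k(x)$. The last assertion follows from Nakayama's lemma and the properness of $q$.
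\end{proof}

\section{Main construction}\label{s:main}

\subsection{Setting}

Let $\cT$ be a partial tilting bundle, with the notation of \S\ref{s:partial}.

\begin{defn}
We call $\cT$ \emph{separating} if $\Ext^i_A(M_x,M_y)=0$ for all points $x\ne y$ of $X$ and all $i\le d(x)-2$.
\end{defn}

For $n=1$ this is no condition. For $n=2$ it concerns only homomorphisms out of $M_x$, where $x$ is the generic point of a surface in a fiber.

\subsection{The orthogonal category}

Toda and Uehara assume that the orthogonal of their partial tilting bundle is closed under taking cohomology sheaves \cite[Assumption 4.8]{TU}. They combine this with a vanishing supplied by their line bundle \cite[Lemma 2.2]{TU}. Condition (d) below abstracts these two properties.

\begin{prop}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cT$ is separating.
\item[(b)] $\Ext^i_A(M_x,M_y)=0$ whenever $d(x)\ne d(y)$ and $i\le d(x)-2$.
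\item[(c)] $\Pi k(x)\in D^{\le-d(x)}$ for all $x\in X$.
\item[(d)] The cohomology sheaves of every object of $\cT^\perp\cap D^-_c(X)$ lie in $\cT^\perp$, and there is $m_0$ such that $H^i(X,C(m))=0$ for all $i>0$, $m\ge m_0$ and $C\in\cT^\perp\cap\Coh X$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\ne y$ we have $k(x)\Lo k(y)=0$. By \eqref{fib} and \eqref{ext},
\begin{equation}\label{off}
H^{-j}\bigl((\Pi k(x))|_y\bigr)\ne0\iff\Ext_A^{j-1}(M_x,M_y)\ne0.
\end{equation}
So (c) implies (a), and (a) clearly implies (b).

\emph{Step 1: (b) implies (c).}
By Lemma \ref{trunc}, $\cT^\perp$ is closed under truncations. Suppose that the top cohomology sheaf $C$ of $\Pi k(x)$ lies in degree $-j>-d(x)$. Then $C\in\cT^\perp$. By Lemma \ref{kernel}, $C=\rho_*\cH$ for a non-zero coherent sheaf $\cH$ on $X\otimes_Rk(x)$. Since
\[
H^0(\cH\otimes\rho^*\cT^\vee)=\Hom_X(\cT,C)=0,
\]
the support of $\cH$ has a component $W$ of positive dimension.

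Let $y\in X$ be the image of the generic point of $W$, and let $U$ be an affine neighborhood of $y$. The projective variety $W$ is not contained in the affine scheme $\rho^{-1}(U)$. Hence some point of $W$ maps to a specialization $y'\ne y$ of $y$ in the same fiber, and $d(y')<d(y)$. Choose $z\in\{y,y'\}$ with $d(z)\ne d(x)$. A point of the support of $\cH$ lies over $z$, so $C\otimes k(z)\ne0$. Now \eqref{off} gives $\Ext^{j-1}_A(M_x,M_z)\ne0$, contrary to (b).

\emph{Step 2: (c) implies (d).}
The first half of (d) follows from (b) and Lemma \ref{trunc}. By \eqref{dual}, Lemma \ref{kernel} and base change,
\begin{equation}\label{twist}
(\Pi'\cO_X(m))|_x\cong\RG(\cK_x(m))\cong(\mathbb{R}q_*\cK(m))|_x.
\end{equation}
Choose $m_0$ such that $R^pq_*(\cH^{-l}(\cK)(m))=0$ for $p>0$, $l\le n+N$ and $m\ge m_0$. By (c), the sheaves $\cH^{-l}(\cK)$ with $l<d(x)$ vanish over a neighborhood of $x$. Also $R^pq_*=0$ for $p>N$. So for $m\ge m_0$, the sheaf $R^pq_*(\cH^{-l}(\cK)(m))$ is zero at $x$ unless $p-l\le-d(x)$. By \eqref{twist}, $\Pi'\cO_X(m)$ satisfies Lemma \ref{support}(1). For $C\in\cT^\perp\cap\Coh X$ we have $\Pi C=C$, and therefore
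\[
\RG(C(m))\cong\RG(C\Lo\Pi'\cO_X(m))\in D^{\le0}.
\]

\emph{Step 3: (d) implies (c).}
Let $F\in\Coh X$. By (d), $\tau_{>0}\Pi F$ lies in $\cT^\perp$. It receives no non-zero map from $F$, hence none from $\Pi F$ by \eqref{adj}. So it is zero. Using the vanishing in (d), we obtain
\begin{equation}\label{right}
\Pi F\in D^{\le0}\quad\text{and}\quad\RG((\Pi F)(m))\in D^{\le0}\quad\text{for }m\ge m_0.
\end{equation}
By \eqref{dual}, $\Pi'\cO_X(m)$ satisfies Lemma \ref{support}(2). Then \eqref{twist} shows that $\RG(\cK_x(m))\in D^{\le-d(x)}$ for all $m\ge m_0$. Serre's theorems on $\bP^N_{k(x)}$ give $\cK_x\in D^{\le-d(x)}$.
\end{proof}

\subsection{The missing summand}

Assume that $\cT$ is separating. Choose $m\ge\max(m_0,0)$ such that $\cT(m')$ has no higher cohomology for $m'\ge m$. The bundle $\cP=\bigoplus_{i=0}^N\cO_X(-m-i)$ generates $D^-(X)$, by Beilinson's theorem on $\bP^N_R$.

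We now follow \cite[\S4.4]{TU}. Represent $\Phi\cP$ by a bounded above complex $Q$ of finite free $A$-modules, and put $B=\Psi(\sigma_{\ge1}Q)[1]$. This is a bounded complex of finite sums of $\cT$, placed in degrees $\ge0$. The cone of the composite $B[-1]\to G\cP\to\cP$ is a perfect complex $\cN$, with a triangle
\begin{equation}\label{tri}
\cP\to\cN\to B.
\end{equation}
Put $\cE=\cT\oplus\cN$. By construction and \eqref{right},
\begin{equation}\label{parts}
\Phi\cE\cong A\oplus\sigma_{\le0}Q\in D^{\le0},\qquad\Pi\cE\cong\Pi\cP\in D^{\le0}.
\end{equation}

\begin{cla}
$\cE$ is a vector bundle.
\end{cla}

\begin{proof}
The triangle $G\cE\to\cE\to\Pi\cE$ and \eqref{parts} give $\cE\in D^{\le0}$. By \eqref{tri}, every derived fiber of $\cE$ lies in $D^{\ge0}$. So these fibers are concentrated in degree zero.
\end{proof}

\begin{cla}
$\cE$ is a tilting generator.
\end{cla}

\begin{proof}
By \eqref{parts}, $\RHom(\cT,\cE)\in D^{\le0}$. The same holds for $\RHom(B,\cE)$, since $B$ is an iterated extension of objects $\cT[-j]$ with $j\ge0$. Next,
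\[
\RHom(\cP,G\cE)\cong\Phi\cE\Lo_A\RG(\cT\otimes\cP^\vee)\in D^{\le0}
\]
by the choice of $m$, and $\RHom(\cP,\Pi\cE)\in D^{\le0}$ by \eqref{right}. Hence $\RHom(\cP,\cE)\in D^{\le0}$. Now \eqref{tri} shows that $\cE$ has no higher self-extensions, and that $\cE^\perp\subset\cP^\perp=0$.
\end{proof}

\begin{cla}
If $\cT^\vee$ is globally generated and has $\cO_X$ as a direct summand, then $\cE^\vee$ is globally generated.
\end{cla}

\begin{proof}
The complex $B^\vee$ consists of sums of $\cT^\vee$ in degrees $\le0$. Dualizing \eqref{tri} gives an exact sequence $0\to\cH^0(B^\vee)\to\cN^\vee\to\cP^\vee\to0$ whose outer terms are globally generated. The bundle $\cT^\vee$ has no higher cohomology, so $H^1(X,B^\vee)=0$. Thus every section of $\cP^\vee$ lifts to $\cN^\vee$.
\end{proof}

These claims prove the completion theorem.

\begin{thm}\label{main}
Every separating partial tilting bundle $\cT$ is a direct summand of a tilting generator $\cE$. If $\cT^\vee$ is globally generated and has $\cO_X$ as a direct summand, then $\cE^\vee$ can be taken globally generated.
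\end{thm}

The dual $\cE^\vee$ is again a tilting generator, as one sees by dualizing \eqref{tri}.

\section{Criteria at closed points}\label{s:closed}

\subsection{Testing over another algebra}

It is useful to test separation without knowing the algebra $A$.

\begin{prop}\label{test}
Let $\cE$, $\Lambda$ and $M_x$ be as at the start of \S\ref{s:partial}. Call a pair $(x,y)$ of closed points \emph{bad} if $\Ext^i_\Lambda(M_x,M_y)\ne0$ for some $i\le n-2$. Suppose that each closed point occurs in only finitely many bad pairs. Then every partial tilting bundle $\cT$ with $\cT^\perp=\cE^\perp$ is separating.
\end{prop}

\begin{proof}
Here $G,G',\Pi$ refer to $(\cE,\Lambda)$, and $\Pi_\cT$ refers to $\cT$. Let $x$ be closed and $i\le n-2$. The coherent sheaves $\cH^{-i}(Gk(x))$ and $\cH^{-i}(G'k(x))$ are supported on the fiber through $x$. By \eqref{fib} and \eqref{ext} they vanish at all but finitely many closed points, so they have finite length. In particular they vanish at non-closed points. Lemma \ref{trunc} therefore applies, and $\cE^\perp$ is closed under truncations.

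The map $\cH^0(Gk(x))\to k(x)$ is onto. Hence $\Pi k(x)\in D^{\le-1}$, and its cohomology sheaves in degrees $>-n$ have finite length. For $C\in\cE^\perp\cap\Coh X$, \eqref{adj} gives
\[
\Ext^j_X(k(x),C)\cong\Hom(\Pi k(x),C[j]).
\]
If $j<n$, the right side is built from subquotients of groups $\Ext_X^{j-l}(F,C)$ with $l\ge1$ and $F$ of finite length. By induction on $j$, we get $\Ext_X^j(k(x),C)=0$ for all $j<n$ and all closed $x$.

Suppose that $\Pi_\cT k(x)\ne0$, and let $C$ be its top cohomology sheaf, in degree $-j$. Then $C\in\cT^\perp$, and $\Ext_X^j(k(x),C)\ne0$ by \eqref{adj}. So $j\ge n$. Thus $\Pi_\cT k(x)\in D^{\le-n}$ for closed $x$, and then for all $x$ by Lemma \ref{kernel}. This implies Proposition \ref{equiv}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For sufficiency, apply Proposition \ref{test} to $(\cE,\Lambda)=(\cT,A)$, and then Theorem \ref{main}. Conversely, a tilting generator has $\Pi=0$, so all the groups in question vanish by \eqref{off}. The last assertion is Proposition \ref{sharp} below.
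\end{proof}

\subsection{Globally generated bundles}

An exact sequence of vector bundles
\begin{equation}\label{taut}
0\to\cU\to\cO_X^{\oplus s}\to\cV\to0
\end{equation}
defines a morphism $\phi$ to a Grassmannian, with $\phi^*\Omega_{\mathrm{Gr}/R}=\cU\otimes\cV^\vee$. It is finite exactly when $\det\cV$ is ample. The $s$ sections $v_1,\dots,v_s$ of $\cV$ make the path algebra over $R$ of the Kronecker quiver with $s$ arrows act on $\cO_X\oplus\cV^\vee$. If $k$ is a field over $R$, a point $\xi\in X(k)$ gives the Kronecker module $k\oplus\xi^*\cV$ over $k$.

\begin{lem}\label{kron}
If there is a non-zero homomorphism $k\oplus\xi^*\cV\to k\oplus\eta^*\cV$ of Kronecker modules, then $\phi(\xi)=\phi(\eta)$.
\end{lem}

\begin{proof}
Such a homomorphism is a pair $(\lambda,u)$ with $u(v_j(\xi))=\lambda v_j(\eta)$ for all $j$. The $v_j(\xi)$ span $\xi^*\cV$, so $\lambda\ne0$. Hence $\xi^*\cU\subset\eta^*\cU$, and these subspaces have the same dimension.
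\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose sequences \eqref{taut} for the $\cV_l$, giving finite morphisms $\phi_l$. The tensor product $\Lambda$ of the $n-1$ Kronecker algebras acts on $\cE=\bigotimes_l(\cO_X\oplus\cV_l^\vee)$. By Proposition \ref{test} and Theorem \ref{main}, it suffices to show that a pair of closed points $(x,y)$ with $\phi_l(x)\ne\phi_l(y)$ for all $l$ is not bad.

This is clear if $f(x)\ne f(y)$. Otherwise let $k=k(f(x))$. The algebra $\Lambda$ is free over $R$, and the cohomology modules of $M_x\Lo_Rk$ are sums of copies of $M_x$. So it is enough to prove the vanishing over $\Lambda\otimes_Rk$, and we may extend scalars to $\bar k$. Then $M_x$ and $M_y$ are filtered by the fibers of $\cE^\vee$ at geometric points over $x$ and $y$. These fibers are tensor products of $n-1$ Kronecker modules. By Lemma \ref{kron} there are no homomorphisms between corresponding factors. The K\"unneth formula gives the vanishing of $\Ext^i$ for $i<n-1$.
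\end{proof}

\begin{rem}
In the setting of \cite[\S4.1]{TU}, the partial tilting bundle $\cE_{n-1}$ constructed there has the same orthogonal as $\bigoplus_{i=0}^{n-1}\cL^{-i}$. Taking all $\cV_l=\cL$ recovers \cite[Theorem 4.16]{TU}, without its Assumption 4.8.
\end{rem}

\begin{exa}
Let $R$ be a Noetherian $\bC$-algebra and $2\le n\le5$. Let $X\subset G(2,5)_R$ be cut out by $6-n$ Pl\"ucker hyperplanes, with all fibers of dimension $n$. Take for $\cV_1$ the dual tautological bundle of rank two, and $\cV_l=\cO_X(1)$ for $l>1$. By Bott's theorem, $\mathcal{E}nd(\cO\oplus\cV_1)(j)$ has no higher cohomology on $G(2,5)$ for $j\ge-4$. The Koszul resolution gives the same on $X$ for $j\ge2-n$. So Theorem \ref{C} applies, and $X$ has a tilting generator whatever its singularities. For families of Du Val surfaces, compare the semiorthogonal decompositions of \cite{Xi}.
\end{exa}

\subsection{Sharpness}

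\begin{prop}\label{sharp}
Let $n\ge2$, and let $X\subset\bP_\bC^{n+2}$ be a complete intersection of two quadrics which is smooth if $n$ is odd, and is the cone over a smooth one if $n$ is even. Then $\cT=\bigoplus_{j=0}^{n-2}\cO_X(-j)$ is partial tilting, and $\Ext_A^i(M_x,M_y)=0$ for $i\le n-3$ and closed points $x\ne y$. But $X$ has no tilting generator.
\end{prop}

\begin{proof}
The first assertion holds because $X$ is a complete intersection with $\omega_X=\cO_X(1-n)$. Let $S$ be its homogeneous coordinate ring. Right $A$-modules are graded $S$-modules concentrated in degrees $0,\dots,n-2$, and $M_x$ is the truncation of the coordinate ring of $x$. Since both equations are quadratic, Tate's resolution $F_\bullet$ of that ring over $S$ is linear \cite{Ta}: each $F_i$ is a sum of copies of $S(-i)$. Its truncation is a projective resolution of $M_x$. So for $i\le n-3$, the group $\Ext_A^i(M_x,M_y)$ is the $i$th cohomology of $\Hom_X(\widetilde F_\bullet,k(y))$. This is $\Ext_X^i(k(x),k(y))=0$.

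A tilting generator would make $K_0(\Coh X)$ finitely generated, by \cite[Lemma 3.3]{TU}. Let $X'$ be a smooth intersection of two quadrics of dimension $2g-1$. The derived category of a curve of genus $g$ is a semiorthogonal component of that of $X'$ (see \cite[\S2]{BO}; for $g=1$ the curve is $X'$). Hence $K_0(\Coh X')$ is not finitely generated. This settles odd $n$. For even $n$, the complement of the vertex is a line bundle over such an $X'$, so $K_0(\Coh X)$ surjects onto $K_0(\Coh X')$.
\end{proof}

The same varieties show that $n-2$ factors do not suffice in Theorem \ref{C}.

\section{The case of two-dimensional fibers}\label{s:two}

\subsection{Main result}

In this section $n=2$, so $H^2(X,-)$ is right exact.

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). Choose a sequence \eqref{taut}. Then $\phi$ is finite, and we conclude from the exact sequence
\[
\Ext_X^1(\cV,\cV)\to H^2(\cU\otimes\cV^\vee)\to H^2(\cV^\vee)^{\oplus s}.
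\]

(ii)$\Rightarrow$(iii). Let \eqref{taut} be the sequence defined by $\phi$. We claim that
\begin{equation}\label{h2}
H^2(\cV^\vee)=H^2(\cU)=H^2(\cO_X)=0.
\end{equation}
If $\cU$ or $\cV$ is zero, the fibers contain no surfaces and this is clear. Otherwise $\cV^\vee$ is a quotient of $\cU^\vee\otimes(\cU\otimes\cV^\vee)$, $\cU$ is a quotient of $\cV\otimes(\cU\otimes\cV^\vee)$, and $\cO_X$ is a quotient of $\cV\otimes\cV^\vee$. Since $\cU^\vee$ and $\cV$ are globally generated, \eqref{h2} follows by right exactness.

As in \cite{VdB}, choose generators of the $R$-module $\Ext_X^1(\cV,\cO_X)$ and form the extension
\[
0\to\cO_X^{\oplus r}\to\cW\to\cV\to0.
\]
Then $\cW^\vee$ has no higher cohomology, and $H^2(\cU\otimes\cW^\vee)=0$. Since $H^1(\cO_X)=0$, the sections of $\cV$ lift to $\cW$. This gives an exact sequence
\[
0\to\cU\to\cO_X^{\oplus(s+r)}\to\cW\to0.
\]
This sequence and its tensor product with $\cW^\vee$ show that $\cW$ and $\cW\otimes\cW^\vee$ have no higher cohomology. So $\cT=\cO_X\oplus\cW^\vee$ is partial tilting. The sequence also defines a morphism $\psi$ to a Grassmannian. As $\det\cW=\det\cV$, we have $\dim\psi(S)=2$ for every irreducible surface $S$ in a fiber.

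We check Proposition \ref{equiv}(b). Suppose that $d(x)=2$ and $\Hom_A(M_x,M_y)\ne0$. By \eqref{ext}, $M_x\otimes_A\cT|_y$ is a non-zero finite module over $k(x)\otimes_Rk(y)$. It stays non-zero over some residue field $k$ of this ring. We obtain $k$-points $\xi,\eta$ over $x,y$ and a non-zero $A\otimes_Rk$-linear map $\xi^*\cT^\vee\to\eta^*\cT^\vee$. Lemma \ref{kron} gives $\psi(x)=\psi(y)$. Therefore $d(y)\ge d(\psi(x))=2$, so $d(y)=d(x)$. Thus $\cT$ is separating, and Theorem \ref{main} gives (iii).

(iii)$\Rightarrow$(i). Let $\cV$ be the tilting generator, and choose \eqref{taut}. We need only show that $\phi$ is finite. Otherwise there is a smooth projective curve $C$, finite over a geometric fiber of $f$, on which $\cV$ is trivial. Take a line bundle on $C$ without cohomology. Its direct image under the affine morphism $C\to X$ is a non-zero object of $\cV^\perp$, a contradiction.
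\end{proof}

Condition (ii) passes to closed subschemes by right exactness.

\begin{cor}
If $X$ satisfies the conditions of Theorem \ref{A}, then so does every closed subscheme $Z$ with $H^1(Z,\cO_Z)=0$.
\end{cor}

By \cite{BKR}, this applies to closed subschemes of the $G$-Hilbert scheme of $\bC^3$, for any finite $G\subset SL(3,\bC)$.

\subsection{Degenerations of the plane}

Fix a complete flag in each factor of $\prod_{i=1}^r\bP^{n_i}$. For $a=(a_1,\dots,a_r)$ with $0\le a_i\le n_i$, let $P_a=\prod_i\bP^{a_i}$ be the corresponding subvariety.

\begin{prop}\label{mfree}
Let $X\subset\prod_i\bP^{n_i}_R$ be a closed subscheme, flat over $R$. Suppose that each fiber has the same multigraded Hilbert polynomial as a reduced union $Z$ of surfaces $P_a$. Then $X$ has a globally generated tilting generator.
\end{prop}

\begin{proof}
Let $0\to\cU_i\to\cO^{\oplus(n_i+1)}\to\cL_i\to0$ be the Euler sequence of the $i$th factor. We apply Theorem \ref{A}(ii) to the sum of these sequences. By cohomology and base change, it is enough to prove on each geometric fiber that
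\begin{equation}\label{van}
H^1(\cO)=H^2(\cO)=H^2(\cU_i\otimes\cL_j^{-1})=0\quad\text{for all }i,j.
\end{equation}

We use the Borel degeneration of \cite{Br,CS}. In the Hilbert scheme, the closure of the orbit of the fiber under the stabilizer of the flags contains a fixed point. Its irreducible components are among the $P_a$. The leading part of the Hilbert polynomial shows that it contains $Z$, and then the whole polynomial shows that it equals $Z$. By semicontinuity, it suffices to prove \eqref{van} on $Z$.

Build $Z$ by adding the $P_a\subset Z$ one at a time, each after all those that it contains. All ideals involved are squarefree monomial ideals. So at each step the kernel of the restriction of structure sheaves is $\bigotimes_{a_p>0}\cL_p^{-1}|_{P_a}$. These kernels have no higher cohomology, which proves the claim for $\cO_Z$.

Now tensor the kernels with $\cU_i\otimes\cL_j^{-1}$. Only the surfaces can contribute to $H^2$. On a plane we get a sum of copies of $\cO(-1)$, $\cO(-2)$, $\Omega$ and $\Omega(-1)$, none of which has $H^2$. On the quadric in the factors $p,q$ we get an acyclic bundle unless $\{p,q\}=\{i,j\}$. If that last quadric lies in $Z$, start the construction with it. There $\cU_i\otimes\cL_j^{-1}$ is a sum of copies of $\cO(-1,-1)$ and $\cO(0,-1)$, which are acyclic.
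\end{proof}

\begin{exa}
Let $R$ be a discrete valuation ring with fraction field $K$. Any $r$ pairwise non-homothetic lattices in $K^3$ define a \emph{Mustafin variety}, the closure of the diagonal $\bP_K^2$ in the product of their projectivizations. Its Hilbert polynomial is $\binom{u_1+\dots+u_r+2}{2}$, which is that of the union of all surfaces $P_a$. So it has a tilting generator.

Its special fiber has at least $r$ components \cite[\S2]{CHSW}. An ample line bundle with $H^2(\cL^{-1})=0$ has degree at most two on $\bP^2_K$, so $\cL^2\le4$ on both fibers. Hence Theorem \ref{TU} cannot apply when $r\ge5$.
\end{exa}

\section{Weighted projective planes}\label{s:wpp}

Let $X=\bP(a,b,c)$ over $\bC$, with pairwise coprime weights. We mean the singular surface, not the stack. We use the following result of Karmazyn, Kuznetsov and Shinder \cite[\S6]{KKS} (see also \cite[\S3.3]{Ka}). There are finite-dimensional local algebras $K_i$ and fully faithful functors $\gamma_i\colon D^b(\operatorname{mod}K_i)\to D^b(\Coh X)$ such that
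\[
D^b(\Coh X)=\langle\operatorname{Im}\gamma_1,\operatorname{Im}\gamma_2,\operatorname{Im}\gamma_3\rangle,
\]
and $\gamma_i$ sends the simple module to a reflexive sheaf $R_i$ of rank one. Thus $\gamma_i$ sends modules to iterated extensions of $R_i$. In general this decomposition does not restrict to perfect complexes.

For non-zero bundles put $\bar\chi(E,F)=\chi(E,F)/(\rk E\cdot\rk F)$, and define the slope by $c_1(E)\equiv-\mu(E)\rk E\cdot K_X$. Since the singularities are rational, Riemann--Roch on a resolution gives
\begin{equation}\label{RR}
2\bar\chi(E,F)=\bar\chi(E,E)+\bar\chi(F,F)+K_X^2(t^2+t),\qquad t=\mu(F)-\mu(E).
\end{equation}

\begin{thm}
$X$ has a tilting generator. If $(a+b+c)^2\le4abc$, as for $\bP(2,3,5)$, then the conditions of Theorem \ref{A} fail.
\end{thm}

\begin{proof}
Put $\cP=\gamma_3(K_3)$ and $I=\gamma_1(K_1^\vee)$. These are maximal Cohen--Macaulay sheaves. If $F\in D^b(\Coh X)$ has components $\gamma_i(F_i)$, then
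\[
\RHom(\cP,F)\cong F_3,\qquad\RHom(F,I)\cong F_1^\vee.
\]
Both are bounded. Taking for $F$ the skyscraper sheaves, we see that $\cP$ has finite projective dimension and $I$ has finite injective dimension. Hence $\cP$ is a vector bundle, and $I=\cQ\otimes\omega_X$ for a vector bundle $\cQ$. Both $\cP$ and $\cQ$ are partial tilting, because $\RHom(\cQ,\cQ)\cong\RHom(I,I)$. Serre duality gives $\RHom(\cQ,F)\cong F_1[-2]$. In particular $\RHom(\cQ,\cP)=0$.

Now \eqref{RR} forces $\mu(\cP)<\mu(\cQ)$. On the smooth locus, each of $\cP$ and $\cQ$ is an iterated self-extension of a line bundle, so both are slope semistable. Therefore $\Ext^2(\cP,\cQ)^\vee=\Hom(\cQ,\cP\otimes\omega_X)=0$. A basis of $\Ext^1(\cP,\cQ)$ gives an extension $0\to\cQ\to\cQ'\to\cP^{\oplus r}\to0$. Both $\cP$ and $\cQ$ have no higher extensions into $\cT=\cP\oplus\cQ'$, so $\cT$ is partial tilting.

We check Proposition \ref{equiv}(d). Let $K\in\cT^\perp\cap D^-_c(X)$ and $F=\tau_{>-l}K$. For $E=\cP,\cQ$ we have
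\[
\RHom(E,F)\cong\RHom(E,\tau_{\le-l}K)[1]\in D^{\le1-l}.
\]
So $F_1,F_3\in D^{\le1-l}$, and $\cH^p(K)\cong\cH^p(\gamma_2F_2)$ for $p>2-l$. Letting $l$ grow, we find that every $\cH^p(K)$ is an iterated extension of $R_2$. Since $R_2\in\cT^\perp$, condition (d) follows from Serre vanishing for $R_2$. Theorem \ref{main} now gives a tilting generator.

Finally, suppose that Theorem \ref{A}(iii) holds. Any non-zero map from a globally generated bundle to $\cO_X$ splits. So the generator has the form $\cO_X^{\oplus s}\oplus\cV$ with $s\ge1$, $\cV\ne0$ and $\RHom(\cV,\cO_X)=0$. Then \eqref{RR} gives $0>1-K_X^2/4$. Hence $K_X^2=(a+b+c)^2/abc>4$.
\end{proof}

\appendix
\section{Non-commutative crepant resolutions}

Let $Y=\Spec R$ be a normal Gorenstein variety over $\bC$, and let $f\colon X\to Y$ be a projective crepant resolution. By \cite[Proposition A.2]{TU}, a tilting generator with $\cO_X$ as a direct summand yields a non-commutative crepant resolution of $R$. Also $H^1(X,\cO_X)=0$ by Grauert--Riemenschneider vanishing. Theorems \ref{main} and \ref{A} therefore extend \cite[Corollary A.3]{TU} as follows.

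\begin{cor}
If $X$ has a separating partial tilting bundle with $\cO_X$ as a direct summand, then $R$ has a non-commutative crepant resolution. This is the case if the fibers have dimension at most two and condition (i) or (ii) of Theorem \ref{A} holds.
\end{cor}

\end{document}
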